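# Strong spin–orbit coupling drives the quantum percolation threshold of the honeycomb lattice to one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a site-diluted honeycomb lattice with random spin–orbit hopping of strength $\mu$. Numerical work on this model found a quantum percolation threshold $p_q$ that falls with $\mu$ and levels off near $0.84$. We prove that this plateau cannot persist. For every occupation probability $p<1$ and every $\mu>0$, a window around zero energy has pure point spectrum, and its states of nonzero energy are exponentially and dynamically localized. The window widens linearly with $\mu$ while the localization length stays bounded. At any fixed energy $E\neq0$, therefore, $p_q\to1$ as $\mu\to\infty$, with $1-p_q\le C/\ln\ln\ln(\mu/|E|)$. The proof combines an Imry–Ma argument for the vacancies with a fractional-moment analysis that needs no on-site disorder.

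## I. INTRODUCTION

Whether a disordered two-dimensional system conducts depends on its symmetries. Scaling theory predicts that spinless electrons are always localized [1], and a recent preprint announces pure point spectrum for the scalar Anderson model on the square lattice [2]. Spin–orbit coupling (SOC) moves the system to the symplectic class, where simulations find a metallic phase [3,4]. No general localization theorem is expected there.

In quantum percolation the disorder consists of missing sites. One asks for the occupation probability $p_q$ at which extended states appear, and compares it with the geometric threshold $p_c$. Finitely supported eigenstates are known to exist on the infinite cluster [5,6], and the two thresholds were recently separated on regular trees [7]. For the honeycomb lattice with random SOC, where $p_c\approx0.697$, the available results are numerical. Oliveira, Faúndez and Morgado [8] studied the energies $0.6\pm0.2$ and couplings $\mu\le2.5$. They found that $p_q$ decreases from $0.91$, and concluded that it saturates near $0.84$ at strong coupling.

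Strong coupling, however, also pushes a fixed energy toward the band center, measured relative to the bandwidth. Without vacancies, the center of a bipartite lattice resists localization [9], and with SOC it is observed to lie inside a metal [10]. Field theory indicates that vacancies favor localization there [11]. Bhola *et al.* [12] related the zero modes of diluted lattices to maximum matchings, and found numerically that they occupy finite regions in two dimensions. Ayuso Ventura *et al.* [13] proved that dilution destroys the order of the related hard-core gas on the square lattice. None of these works proves localization on an interval of energies.

In this work we prove such localization for the Hamiltonian of Ref. [8], at every $p<1$, and thereby determine the strong-coupling limit of $p_q$. Section II defines the model and the threshold. Section III states and proves the results, and Sec. IV discusses their scope.

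## II. MODEL AND METHOD

### A. Hamiltonian

Let $\mathbb L=\mathsf A\cup\mathsf B$ be the honeycomb lattice, drawn with unit bond length. We write $B(z,r)$ for the set of sites within distance $r$ of $z$, and $\partial W$ for the sites outside $W$ that have a neighbor in $W$.

The occupation variables $\eta_x\in\{0,1\}$ are independent, with mean $p$. The Hamiltonian acts on $\ell^2(\mathbb L;\mathbb C^2)$. Its only nonzero $2\times2$ blocks join nearest neighbors:

$$H(x,y)=\eta_x\eta_y\,(1+i\mu\,\mathbf V_{xy}\cdot\boldsymbol\sigma),\qquad \mathbf V_{yx}=-\mathbf V_{xy}.\tag{1}$$

The vectors $\mathbf V_{xy}$ are uniform in $[-\frac12,\frac12]^3$, and independent of one another and of $\eta$.

### B. Symmetry of the Hamiltonian

Time reversal makes every block of $H$ a quaternion, that is, a matrix $u+i\mathbf v\cdot\boldsymbol\sigma$ with real $u$ and $\mathbf v$. The blocks of a finite-volume resolvent at real energy are then quaternions too. A Hermitian quaternion is a real scalar, and $q^*q=\|q\|^2$ for every quaternion $q$.

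### C. The localization threshold

For an energy interval $J$, let

$$\mathcal K_J(x,y)=\sup_g\|g(H)(x,y)\|,$$

where $g$ runs over Borel functions with $|g|\le1$ that vanish outside $J$. This quantity bounds the propagator $e^{-itH}1_J(H)$ at all times. We call $J$ *localized* if $\mathbb E\,\mathcal K_J(x,y)$ decays exponentially in $|x-y|$. The threshold $p_q(J,\mu)$ is the supremum of those $p_1$ for which $J$ is localized at every $p\le p_1$.

### D. The participation entropy

On a torus of $L\times L$ unit cells, a normalized state with components $c_j$ has entropy $S_2=-\ln\sum_j|c_j|^4$. Reference [8] locates the transition through the fractal dimension $D_2=\lim_{L\to\infty}S_2/\ln(4L^2)$.

## III. RESULTS

**Theorem.** *For every $\mu_*>0$ there is a constant $C_*$ with the following property. Let $0<n_v\le\frac12$, $p\le1-n_v$ and $\mu\ge\mu_*$, and put*

$$\xi=\exp\exp\exp(C_*/n_v).$$

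*Let $J\subset[-\mu/\xi,\mu/\xi]\setminus\{0\}$ be any compact interval.*

1. *Almost surely, the spectrum of $H$ in $[-\mu/\xi,\mu/\xi]$ is pure point. Each nonzero eigenvalue there has a basis of exponentially decaying eigenvectors.*
2. *$\mathbb E\,\mathcal K_J(x,y)\le C_J\,e^{-|x-y|/\xi}$ for all $x,y$, with a finite $C_J=C(J,\mu,n_v)$.*
3. *On a large torus, with probability at least $1-1/L$, every normalized eigenvector with energy in $J$ has $S_2\le2\ln(\xi\ln L)+C$. In particular $D_2=0$.*

**Corollary.** *Let $J$ be a compact interval with $0\notin J$, and let $E_J=\max_{E\in J}|E|$. If $\mu\ge\mu_*$ and $\ln\ln\ln(\mu/E_J)\ge2C_*$, then*

$$p_q(J,\mu)\ \ge\ 1-\frac{C_*}{\ln\ln\ln(\mu/E_J)}.\tag{2}$$

The corollary follows by choosing $n_v$ so that $\mu/\xi=E_J$.

The window is not a spectral gap. Take a large vacancy-free patch on which every $\mathbf V_{ab}$, $a\in\mathsf A$, is close to $(0,0,\frac12)$. After a spin rotation on one sublattice, it approximates clean graphene with hopping $\sqrt{1+\mu^2/4}$. For $p>p_c$ such patches occur on the infinite cluster, whose spectrum therefore contains $[-3\mu/2,3\mu/2]$.

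Below, $C$ and $c$ denote positive constants that depend at most on $\mu_*$.

### A. The vacancy pattern alone

The first step does not involve the hopping amplitudes. Give each site the charge $w_x=\eta_x$ on $\mathsf A$ and $w_x=-\eta_x$ on $\mathsf B$. Call $S\subset\mathbb L$ *closed* if it contains all neighbors of each of its $\mathsf A$ sites. No two sites of $(\mathsf A\cap S)\cup(\mathsf B\setminus S)$ are then adjacent. Maximizing the charge of $S$ maximizes the number of occupied sites in this set.

For finite $\Lambda$ and closed $\tau$, let $F^\tau_\Lambda$ be the maximum of $\sum_{x\in S\cap\Lambda}w_x$ over closed sets $S$ that agree with $\tau$ outside $\Lambda$. If $S$ and $S'$ are closed, so are $S\cup S'$ and $S\cap S'$, and the two pairs have the same total charge. Hence there is a largest maximizer $S^\tau_\Lambda$, and it increases with $\tau$.

Write $+$ for $\tau=\mathbb L$ and $-$ for $\tau=\emptyset$, and define

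$$\mathcal D_\Lambda=S^+_\Lambda\setminus S^-_\Lambda,\qquad \mathcal D^r=\{x:\ x\in\mathcal D_{B(x,r)}\}.$$

The set $\mathcal D_\Lambda$ contains the complement of $\Lambda$. Inside $\Lambda$ it marks the sites that feel the boundary.

Let $W\subset\Lambda$. The set $S=S^\tau_\Lambda$ equals $S^S_W$, whose restriction to $W$ depends only on $\eta|_W$ and $S\cap\partial W$. This gives the first two facts below. The third holds because adding a $\mathsf B$ site keeps a set closed, and charges are integers.

- **(F1)** $S^-_W\subset S^\tau_\Lambda\subset S^+_W$. Hence $\mathcal D_\Lambda\subset\mathcal D_W$, and $\mathcal D^r$ decreases with $r$.
- **(F2)** If $\partial W\subset\mathcal D_\Lambda$, then $\mathcal D_\Lambda\cap W=\mathcal D_W\cap W$. If $\partial W$ misses $\mathcal D_\Lambda$, so does $W$. Thus every site of $\mathcal D_\Lambda$ is joined to the outside of $\Lambda$ by a path in $\mathcal D_\Lambda$.
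- **(F3)** A vacant $\mathsf B$ site of $\Lambda$ lies in every $S^\tau_\Lambda$. Vacating an occupied site $b\in\mathsf B\cap\Lambda$ raises $F^\tau_\Lambda$ by one if $b\in S^\tau_\Lambda$, and otherwise leaves it unchanged.

**Proposition.** *There is a scale $r_1\le\exp\exp(C/n_v)$, which may be taken larger than any fixed constant, such that $\mathbb P(x\in\mathcal D^{r_1})\le r_1^{-3}$ for all $x$ and all $p\le1-n_v$.*

This is an Imry–Ma statement [14]. We follow the strategy of Ding and Xia [15] and of Aizenman, Harel and Peled [16] for the Gaussian random-field Ising model, where Bar-Nir [17] obtained a similar double exponential. Our variables are binary and our constraints are hard, so we give the argument in full.

For $p\le\frac15$, facts (F2) and (F3) and a count of self-avoiding paths give $\mathbb P(x\in\mathcal D^r)\le C(2/\sqrt5)^r$. We may therefore assume $\frac15\le p\le1-n_v$.

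Put the origin at the center of a hexagon. For $\rho\ge30$ define

$$U=B(0,\rho),\qquad\Lambda=B(0,6\rho),\qquad\mathcal R=\{3\rho-1\le|x|\le4\rho+1\},$$

$$\mathcal D'=\mathcal R\cap\mathcal D_{\Lambda\setminus U},\qquad X=|\mathsf B\cap U\cap\mathcal D_\Lambda|,\qquad\Phi=F^+_\Lambda-F^-_\Lambda.$$

Let $\Theta$ be the oscillation of $\Phi$ as $\eta$ varies inside $U$. Let $\mathbb E_t$ average over $\eta|_U$, with occupation probability $t$ on $\mathsf B$ and $p$ on $\mathsf A$.

**Lemma 1.** *(a) For $0<\Delta<p$,*

$$\int_{p-\Delta}^p\mathbb E_tX\,dt\le\Theta,\qquad\mathbb E_pX\le C\rho\,n_v^{-1/2}\,\Theta.$$

*(b) Suppose that every path in $\mathcal D'$ with endpoints at least $\rho$ apart has at least $M$ steps. Then $\Theta\le6|\mathsf B\cap\mathcal D'|/M$. One may always take $M=\rho$.*

*Proof.* (a) By (F3), $-t\frac{d}{dt}\mathbb E_t\Phi=\mathbb E_tX$, which gives the first bound. The derivative is also the covariance of $\Phi$ with the number of occupied $\mathsf B$ sites in $U$, divided by $t(1-t)$. The Cauchy–Schwarz inequality gives the second bound.

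(b) For integers $0\le k<M$, let $W_k$ consist of $B(0,3\rho)$ and the sites reached from it by a path in $\mathcal D'$ of at most $k$ steps. Then $W_k\subset B(0,4\rho)$, so every bond leaving $W_k$ lies in $\mathcal R$.

Call a bond *active* if both its ends are in $\mathcal D'$. An active bond leaves at most one $W_k$. Hence some $W=W_k$ is left by only $e\le3|\mathsf B\cap\mathcal D'|/M$ active bonds.

Let $\eta$ and $\eta'$ agree outside $U$. By (F1), the sets $S^+_\Lambda(\eta')$ and $S^-_\Lambda(\eta)$ can differ in $\mathcal R$ only on $\mathcal D'$. Exchange their parts inside $W$. Closedness can then fail only on active bonds leaving $W$. Adding the $\mathsf B$ end of each such bond repairs it, at a cost of at most one for each of the two sets. Therefore

$$F^+_\Lambda(\eta)+F^-_\Lambda(\eta')\ge F^+_\Lambda(\eta')+F^-_\Lambda(\eta)-2e,$$

that is, $\Phi(\eta')-\Phi(\eta)\le2e$. ∎

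**Lemma 2.** *For $r\ge C$, any $40r\times2r$ rectangle, in any orientation, is crossed lengthwise by a path in $\mathcal D^{250r}$ with probability at most $1-\delta$, where $\delta=e^{-C/n_v}$.*

*Proof.* Take $\rho=30r$. Let $\mathcal O$ be the event that $\mathcal D_\Lambda$ contains a circuit in $B(0,25r)$ surrounding $B(0,r)$.

By translation invariance, we may assume that the origin is within distance one of the point on the rectangle's short axis at distance $3r$ from its center. Rotations by $\pm2\pi/3$ preserve both sublattices. If the rectangle and its two rotated copies are all crossed, then $\mathcal O$ occurs by (F1). It therefore suffices to show that $\mathbb P(\mathcal O^c)\ge e^{-C/n_v}$.

For a hexagon center $z$, put

$$Y(z)=|\mathsf B\cap B(z,r)\cap\mathcal D_{B(z,\rho)}|.$$

Each of the sets $\mathcal R$ and $B(0,25r)$ is covered by $n_0$ balls $B(z,r)$, with $n_0$ an absolute constant. Set $\Delta=50n_0^2/\rho$.

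Change the occupation probabilities of the $\mathsf B$ sites of $\Lambda$ to arbitrary values in $[p-\Delta,p]$. The likelihood ratio has second moment at most $(1+5\Delta^2/n_v)^{|\Lambda|}\le e^{C/n_v}$. So if the desired bound failed for a large enough constant, $\mathcal O^c$ would have probability at most $1/(8n_0)$ under every such law. Assume that this is so.

Let $\mathbb P^t$ be the law with occupation probability $t$ on all of $\mathsf B$ and $p$ on $\mathsf A$. Let $y(t)$ be the largest integer such that

$$\mathbb P^t\big(Y(0)\ge y(t)\big)\ge\frac1{2n_0}.$$

On $\mathcal O$, one of the balls covering $B(0,25r)$ has $Y\ge1$. Hence $y(t)\ge1$ on $[p-\Delta,p]$. Let $y_0=y(t_0)$ be the minimum of $y$ on this interval.

Sample $\eta$ outside $U$ from $\mathbb P^{t_0}$. Let $\mathcal G$ be the event that all the balls covering $\mathcal R$ have $Y\le y_0$. It has probability at least $\frac12$ and does not depend on $\eta|_U$. On $\mathcal G$, Lemma 1(b) gives $\Theta\le6n_0y_0/\rho$.

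The variable $Y(0)$ depends only on $\eta|_U$. On $\mathcal O$, applying (F2) and (F1) to the interior of the circuit gives $X\ge Y(0)$. Integrating Lemma 1(a) over $\mathcal G$ now yields

$$\Delta\,y_0\left(\frac12\cdot\frac1{2n_0}-\frac1{8n_0}\right)\le\frac{6n_0y_0}{\rho}.$$

This says $\Delta\rho\le48n_0^2$, which contradicts the choice of $\Delta$. ∎

Because straight crossings are blocked, paths in $\mathcal D^R$ must wind. This mechanism is due to Aizenman and Burchard [18].

An *$R$-path* is a lattice path stopped when it first reaches distance at least $R$ from its start. Let $q(R,\lambda)$ be the supremum over $z$ of the probability that $\mathcal D^R$ contains an $R$-path that starts in $B(z,R)$ and has fewer than $\lambda R$ steps. This event depends only on $B(z,4R)$. Clearly $q(R,1)=0$.

**Lemma 3.** *Let $N=\lceil e^{C/n_v}\rceil$ with $C$ large. For all $k\ge0$,*

$$q\big(N^{2k+1},(1+50/N)^k\big)\le2^{-2^k}.$$

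*Proof.* Let $R\ge N$, and cover $B(z,3NR)$ by $CN^2$ balls of radius $R$. Call a ball bad if a short $R$-path of the above kind starts in it. By independence, all bad balls lie in a single ball of radius $9R$, except on an event of probability $C_1N^4q(R,\lambda)^2$.

Outside that event, consider a path in $\mathcal D^R\cap B(z,3NR)$ from $u$ to $v$. Discard the part between its first and last visits to the ball of radius $9R$, and cut what remains into consecutive $R$-paths. This shows that the path has at least

$$\lambda\,\frac{R}{R+1}\,\big(|u-v|-24R\big)$$

steps. Consequently, an $NR$-path from $x$ to $x'$ in $\mathcal D^{NR}\subset\mathcal D^R$ that passes through $y$ has at least

$$\lambda\,(1-1/N)\,\big(|x-y|+|y-x'|-48R\big)\tag{3}$$

steps. In particular,

$$q\big(NR,(1-49/N)\lambda\big)\le C_1N^4q(R,\lambda)^2.\tag{4}$$

Put $h=\sqrt{200N}\,R$. If some $y$ on the path is at distance at least $h$ from the line $xx'$, then $|x-y|+|y-x'|\ge(N+200)R$. In that case (3) is at least $\lambda(N+150)R$.

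Otherwise, round $x$ and $x'$ to a grid of spacing $h/2$. The path then crosses one of $CN^2$ fixed rectangles of length $NR/2$ and half-width $r=2h$. Each of these contains $c\sqrt N$ rectangles of size $40r\times2r$, spaced $600r$ apart. Their crossings by $\mathcal D^{250r}\supset\mathcal D^{NR}$ are independent events. By Lemma 2,

$$q\big(NR,(1+150/N)\lambda\big)\le C_1N^4q(R,\lambda)^2+CN^2(1-\delta)^{c\sqrt N}.\tag{5}$$

Our choice of $N$ makes the last term at most $1/(4C_1N^4)$. Starting from $(R,\lambda)=(N,1)$, apply (5) $k$ times, which preserves $C_1N^4q\le\frac12$. Then apply (4) $k$ times, which squares $C_1N^4q$ at each step. Finally, $(1+150/N)(1-49/N)\ge1+50/N$. ∎

*Proof of the Proposition.* Let $m(r)=\mathbb P(b\in\mathcal D^r)$ for $b\in\mathsf B$. By (F1), $\mathbb EX\ge c\rho^2m(7\rho)$ and $\mathcal D'\subset\mathcal D^\rho$.

Lemma 1(b) applies with $M=\lambda\rho$ outside an event of probability $Cq(\rho,\lambda)$, and on that event it still gives $\Theta\le C\rho$. Combining this with Lemma 1(a), we obtain

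$$m(7\rho)\le Cn_v^{-1/2}\big[m(\rho)/\lambda+q(\rho,\lambda)\big].$$

We may assume $Cn_v^{-1/2}\le N$. Put $m_k=m(N^{2k+1})$. For $k\ge N^2$, Lemma 3 gives

$$m_{k+1}\le\tfrac12N^{-20}m_k+\tfrac12N^{-20(k+1)},$$

and so $m_k\le N^{-20(k-N^2)}$. At $k=2N^2$ this yields $m(\rho)\le\rho^{-4}$ for $\rho=N^{4N^2+1}$.

By (F1) and (F2), an $\mathsf A$ site of $\mathcal D^{\rho+1}$ has a neighbor in $\mathcal D^\rho$. We may therefore take $r_1=\rho+1$. ∎

### B. Presence of spin–orbit coupling

From now on we divide $H$ and all energies by $\mu$. The hopping blocks become

$$T_{xy}=\kappa+i\mathbf V_{xy}\cdot\boldsymbol\sigma,\qquad\kappa=1/\mu\le1/\mu_*,$$

and are uniformly bounded. For finite $\Omega$ and real $E\ne0$, put $G_\Omega=(H_\Omega-E)^{-1}$, where $H_\Omega$ is the restriction of $H$ to $\Omega$.

The fractional-moment method [19] starts from an a priori bound, usually supplied by a random potential. Here the SOC must supply it. In the spirit of Ref. [20], we use a small-value estimate for polynomials, namely the Remez inequality of Brudnyi and Ganzburg [21]. For a nonzero real polynomial $P$ of degree at most $d$ in $n$ independent uniform variables on $[-\frac12,\frac12]$, it gives

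$$\mathbb P\big(|P|\le u\sup|P|\big)\le4n\,u^{1/d}.\tag{6}$$

Let $\mathbb E_{xy}$ average only over the vectors $\mathbf V$ on bonds touching $x$ or $y$.

**Lemma 4.** *Almost surely $G_\Omega$ exists. There is an absolute constant $s_0\in(0,\frac18]$ such that*

$$\mathbb E_{xy}\|G_\Omega(x,y)\|^s\le C|E|^{-s}\qquad(0<s\le\tfrac14),\tag{7}$$

$$\mathbb E_{xy}\|G_\Omega(w,z)\|^{2s}\le C\big(\mathbb E_{xy}\|G_\Omega(w,z)\|^s\big)^2\qquad(0<s\le s_0).\tag{8}$$

*Proof.* By induction on $|\Omega|$, assume that $G_{\Omega\setminus x}$ exists. The Schur complement at $x$ is $-(E+\Sigma)$, where

$$\Sigma=\sum_{y,y'}H(x,y)\,G_{\Omega\setminus x}(y,y')\,H(y',x).$$

This is a Hermitian quaternion, hence a real scalar. It is a polynomial of degree at most two in the nine variables at $x$.

If all three $T_{xy}$ equal the same quaternion $g$, then $\Sigma=\|g\|^2\Sigma_0$ with $\Sigma_0$ independent of $g$. The choices $\mathbf V=0$ and $\mathbf V=(0,0,\frac12)$ give $\|g\|^2=\kappa^2$ and $\|g\|^2=\kappa^2+\frac14$. Eliminating $\Sigma_0$ between these two values of $E+\Sigma$ shows that

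$$\sup|E+\Sigma|\ge\frac{|E|}{1+8\kappa^2}.$$

By (6), $G_\Omega$ exists almost surely, and (7) holds for $x=y$.

For $x\ne y$, the Schur formula and $q^*q=\|q\|^2$ give

$$\|G_\Omega(x,y)\|^2=|G_\Omega(x,x)|\;|G_\Omega(y,y)-G_{\Omega\setminus x}(y,y)|.$$

This reduces (7) to the diagonal case.

Finally, by Cramer's rule, $\|G_\Omega(w,z)\|^2=P_1/P_2$, where $P_1$ and $P_2$ are nonnegative polynomials of bounded degree in the at most 18 averaged variables. By (6), $P_1\ge c\sup P_1$ with probability at least $\frac12$, and $\mathbb E_{xy}P_2^{-s}\le C(\sup P_2)^{-s}$ for small $s$. Both sides of (8) are therefore comparable to $(\sup P_1/\sup P_2)^s$. ∎

We now connect $H$ with the closed sets of Sec. III A. Fix a ball $\Lambda=B(x_0,\ell)$ and put $S=S^-_\Lambda$. Let $\mathcal C$ be the set of occupied sites in $(\mathsf B\cap S)\cup(\mathsf A\setminus S)$, and let $\mathcal I$ be its complement in $\mathbb L$. There is no hopping within $\mathcal I$, so

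$$H=\begin{pmatrix}0&K\\K^*&H_{\mathcal C}\end{pmatrix}\quad\text{on }\ell^2(\mathcal I)\oplus\ell^2(\mathcal C).$$

The next lemma shows that $K$ can be inverted locally wherever the boundary is not felt.

**Lemma 5.** *For each finite nonempty $Q$ there is a random variable $\Gamma(Q)\ge1$, depending only on the disorder in $Q$, with*

$$\mathbb E\big[\Gamma(Q)^{1/4}\,\big|\,\eta\big]\le e^{C|Q|}.$$

*If $Q\subset\Lambda$ and $x\notin\mathcal D_Q$, then every $\phi$ supported on $\mathcal C$ satisfies*

$$\|\phi(x)\|\le\Gamma(Q)\,\|K\phi\|_{\ell^2(Q)}.\tag{9}$$

*Proof.* Let $C^-$ be the set of occupied $\mathsf B$ sites of $S^-_Q$. Removing a subset $Z\subset C^-$ and its neighbors from $S^-_Q$ leaves a closed set, so it cannot raise the charge. Hence $Z$ has at least $|Z|$ occupied neighbors in $S^-_Q$. By Hall's theorem, $C^-$ can be matched to a set $I^-$ of occupied $\mathsf A$ sites of $S^-_Q$. By closedness, all occupied neighbors of $I^-$ lie in $C^-$.

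Likewise, let $C^+$ be the set of occupied $\mathsf A$ sites outside $S^+_Q$. Adding a subset of $C^+$ and its neighbors to $S^+_Q$ cannot raise the charge. Hence $C^+$ can be matched to a set $I^+$ of occupied $\mathsf B$ sites outside $S^+_Q$, and all occupied neighbors of $I^+$ lie in $C^+$.

All four sets lie in $Q$. Choose the matchings by a fixed rule from $\eta|_Q$. Let $K^\pm$ be the square block of $H$ with rows $I^\pm$ and columns $C^\pm$, and put

$$\Gamma(Q)=\max\{1,\ \|(K^+)^{-1}\|,\ \|(K^-)^{-1}\|\}.$$

By (F1), $C^\pm\subset\mathcal C$ and $I^\pm\subset\mathcal I$. Thus $(K\phi)|_{I^\pm}=K^\pm(\phi|_{C^\pm})$. Also by (F1), every $x\in\mathcal C\setminus\mathcal D_Q$ lies in $C^+\cup C^-$. This proves (9).

Suppose the matching has $n$ bonds $e$. Then $\det K^\pm$ has degree two in each $V^z_e$, and the coefficient of $\prod_e(V^z_e)^2$ has modulus one. For complex $\zeta_1,\zeta_2$,

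$$\int_{-1/2}^{1/2}|(v-\zeta_1)(v-\zeta_2)|^{-1/4}\,dv\le3.$$

Integrating over the $V^z_e$ one at a time gives $\mathbb E[\,|\det K^\pm|^{-1/4}\,|\,\eta]\le3^n$. The moment bound follows from $\|(K^\pm)^{-1}\|\le C^n/|\det K^\pm|$. ∎

For the rest of the proof, $r=r_1$.

**Lemma 6.** *There are constants $\alpha=c/r^2$ and $\gamma=e^{-Cr^2}$ with the following property. Let $0<|E|\le e^{-Cr^4}$ and $\ell=7\gamma^{-1}\ln(1/|E|)$. Outside an event of probability $C\ell^2|E|^{\alpha/4}$, every $\psi$ that solves $(H-E)\psi=0$ on $B(x_0,\ell-2)$ satisfies*

$$\|\psi(x_0)\|\le|E|^5\,\|\psi\|_{\ell^2(\Lambda)}.$$

*Proof.* **Step 1: the favorable event.** Call $x$ *good* if $x\notin\mathcal D^r$ and $\Gamma(B(x,r))\le\Gamma_0$. By the Proposition and Lemma 5, a suitable $\Gamma_0=e^{Cr^2}$ makes each site good with probability at least $1-2r^{-3}$.

Tile the plane by square cells of side $r$, and call two cells adjacent if they touch. A cell is *bad* if some site within distance two of it is not good. Distinct cells whose indices are congruent modulo six are independent. Since $r$ is large, any $j$ given cells are all bad with probability at most $(C/r)^{j/36}\le e^{-8j}$.

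A *chain* is a sequence of sites with steps of length at most two. Let $d(x)$ be the minimum, over chains from $x_0$ to $x$, of the number of steps with two good ends.

A chain that reaches distance $\ell/2-2$ makes steps from a connected set of cells. This set contains a self-avoiding path of $j=\lceil\ell/5r\rceil$ cells beginning at the cell of $x_0$. The probability that at least half the cells are bad on some such path is at most $16^je^{-4j}\le e^{-j}$. Outside this event,

$$d(x)\ge\frac{\ell}{10r}\quad\text{whenever }|x-x_0|\ge\ell/2-2.\tag{10}$$

Next, call a cell *unsettled* if it meets $\mathcal D^r$. This depends only on $\eta$, and unsettled cells are bad. The connected cluster of unsettled cells containing a site $x$ has $k$ cells, with $\mathbb P(k\ge j)\le64^je^{-8j}\le e^{-j}$.

If $k=0$, put $Q_x=B(x,r)$. Otherwise, let $Q_x$ be the set of sites within distance $r+1$ of the cluster. In both cases $x\notin\mathcal D_{Q_x}$. Indeed, if $k>0$ and $x\in\mathcal D_{Q_x}$, then (F2) gives a path in $\mathcal D_{Q_x}$ that leaves the cluster. By (F1), its first site outside the cluster lies in $\mathcal D^r$, which is impossible.

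Since $|Q_x|\le Cr^2(k+1)$, Lemma 5 and Jensen's inequality give $\mathbb E\,\Gamma(Q_x)^\alpha\le C$ for $\alpha=c/r^2$. Hence, outside an event of probability $C\ell^2(e^{-c\ell/r}+|E|^{\alpha/4})$, we have both (10) and

$$Q_x\subset\Lambda,\qquad\Gamma(Q_x)\le|E|^{-1/4}\qquad\text{for all }x\in B(x_0,\ell/2).\tag{11}$$

For our $\ell$, the term $e^{-c\ell/r}$ is smaller than $|E|^{\alpha/4}$.

**Step 2: decay.** Let $\phi=\psi|_{\mathcal C}$. The eigenvalue equation gives $E\psi=K\phi$ on $\mathcal I$. Eliminating $\psi|_{\mathcal I}$, we find

$$K^*K\phi=E(E-H_{\mathcal C})\phi\quad\text{on }\mathcal C\cap B(x_0,\ell/2).\tag{12}$$

Let $0<\theta\le1$. Put $f_x=e^{-\theta d(x)}$ on $B(x_0,\ell/2)$ and $f_x=0$ elsewhere. We use the identity

$$\|Kf\phi\|^2=\operatorname{Re}\langle f^2\phi,K^*K\phi\rangle-\frac12\sum_{x,y}(f_x-f_y)^2\,\phi(x)^*(K^*K)(x,y)\,\phi(y).$$

Only pairs with $|x-y|\le2$ contribute. For such pairs $|d(x)-d(y)|\le1$, and $d(x)=d(y)$ unless both sites are good. Pairs that straddle the edge of the support of $f$ are controlled by (10). With $\gamma=\theta/10r$, Eq. (12) therefore gives

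$$\|Kf\phi\|^2\le C|E|\,\|f\phi\|^2+C\theta^2\|f\phi\|^2_{\rm good}+Ce^{-2\gamma\ell}\|\psi\|^2_{\ell^2(\Lambda)},\tag{13}$$

where the second norm runs over good sites.

Now apply (9) to $f\phi$. Use $Q=B(x,r)$ at good sites, and $Q=Q_x$ with (11) at all sites. Summing over $x$ gives

$$\|f\phi\|^2_{\rm good}\le Cr^2\Gamma_0^2\,\|Kf\phi\|^2,\qquad\|f\phi\|^2\le C\ell^2|E|^{-1/2}\,\|Kf\phi\|^2.$$

Choose $\theta=e^{-Cr^2}$ so small that the second term of (13) is at most a quarter of the left side. The same holds for the first term, because $\ell^2|E|^{1/2}$ is small when $|E|\le e^{-Cr^4}$. Thus

$$\|f\phi\|\le C\ell\,|E|^{-1/4}e^{-\gamma\ell}\,\|\psi\|_{\ell^2(\Lambda)}.$$

Whether $x_0$ lies in $\mathcal C$ or in $\mathcal I$, we have $\|\psi(x_0)\|\le C|E|^{-1}\|f\phi\|$. Since $e^{-\gamma\ell}=|E|^7$, the lemma follows. ∎

We extend this estimate to all scales by the finite-volume argument of Aizenman, Schenker, Friedrich and Hundertmark [22]. Put $s=\alpha/40$, which is below $s_0$, and $a=s\gamma/8$.

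**Lemma 7.** *Let $0<|E|\le E_0:=e^{-Cr^4}$, with $C$ large. For all $R$ and all $y\in B(x,R)$ with $|x-y|>R-1$,*

$$\mathbb E\|G_{B(x,R)}(x,y)\|^s\le C|E|^{-3s}e^{-aR}.$$

*Proof.* Let $W=B(z,\ell)$, and let $u\in W$ have a neighbor outside $W$. Apply Lemma 6 to the columns of $G_W(\cdot,u)$. On its exceptional event, use the Cauchy–Schwarz inequality. Together with (7), this gives

$$\mathbb E\|G_W(z,u)\|^s\le C\ell^2|E|^{4s}+C\ell\,|E|^{\alpha/8-s}\le C\ell^2|E|^{4s}.\tag{14}$$

Let $\Omega=B(x,R)$, and suppose $|z-x|\le R-\ell-4$. Put $W^+=W\cup\partial W$ and $G'=G_{\Omega\setminus W^+}$. Two applications of the resolvent identity give

$$G_\Omega(z,y)=\sum G_W(z,u)\,H(u,u')\,G_\Omega(u',v)\,H(v,v')\,G'(v',y).$$

Here $(u,u')$ runs over the bonds leaving $W$, and $(v,v')$ over the bonds leaving $W^+$.

Neither $G_W$ nor $G'$ depends on the bonds touching $u'$ or $v$. Averaging over those bonds replaces the $s$-th power of the middle resolvent by $C|E|^{-s}$. The remaining factors $G_W$ and $G'$ are independent.

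To return from $G'$ to $G_\Omega$, use

$$G'(v',y)=G_\Omega(v',y)+\sum G'(v',w')\,H(w',w)\,G_\Omega(w,y),$$

where $(w,w')$ runs over the bonds leaving $W^+$. The Cauchy–Schwarz inequality for $\mathbb E_{v'w'}$, followed by (7) and (8), gives

$$\mathbb E\big[\|G'(v',w')\|^s\|G_\Omega(w,y)\|^s\big]\le C|E|^{-s}\,\mathbb E\|G_\Omega(w,y)\|^s.$$

Each of the three bond sums has at most $C\ell$ terms. With (14), we arrive at

$$\mathbb E\|G_\Omega(z,y)\|^s\le C\ell^5|E|^{2s}\max_{|z'-z|\le\ell+2}\mathbb E\|G_\Omega(z',y)\|^s.$$

We have $\ln\ell\le Cr^2+\ln\ln(1/|E|)$ and $s=c/r^2$. Hence the prefactor is at most $|E|^s$ when $|E|\le E_0$.

Starting from $z=x$, we can iterate at least $R/(\ell+2)-2$ times and then apply (7). The result follows because $\ell+2\le8\gamma^{-1}\ln(1/|E|)$. ∎

### C. Localization and the phase diagram

*Proof of the Theorem.* We pass from a fixed energy to an interval as in Ref. [20]. Enlarge $J$ to a compact interval $J'\subset[-E_0,E_0]\setminus\{0\}$ that contains $J$ in its interior. Take $x$ and $y$ far apart, and put

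$$R=|x-y|/3,\qquad\zeta=e^{-aR/10},\qquad F_x(E)=\sum_u\|G_{B(x,R)}(x,u)\|.$$

The sum runs over the sites of $B(x,R)$ that have a neighbor outside it.

By Lemma 7 and Markov's inequality, the set $\{E\in J':F_x(E)>\zeta\}$ has measure less than $\zeta^4$, except with probability $C_JR\zeta^5$. Every $E\in J'$ is then within $\zeta^4$ of an energy where $F_x\le\zeta$. If $E$ is also at distance at least $\zeta$ from the spectrum of $H_{B(x,R)}$, the resolvent identity gives

$$F_x(E)\le\zeta+CR\zeta^2\le2\zeta.$$

The same holds at $y$.

Equation (7) with exponent $\frac14$ gives the Wegner bound

$$\mathbb P\big(\operatorname{dist}(E,\operatorname{spec}H_\Omega)\le u\big)\le C|\Omega|^2(u/|E|)^{1/4}.$$

The two balls are independent. Condition on one of them and apply this bound at its eigenvalues. The probability that some $E\in J'$ is within $\zeta$ of both spectra is then at most $C_JR^6\zeta^{1/4}$.

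Thus, outside an event of probability $C_Je^{-aR/50}$, every $E\in J'$ satisfies $F_x(E)\le2\zeta$ or $F_y(E)\le2\zeta$, with the corresponding resolvent well defined.

Let $\psi$ be an eigenvector, with energy in $J'$, of any finite system that contains both balls and their neighbors. Expressing $\psi$ at the center of a ball through its boundary values gives

$$\|\psi(x)\|\,\|\psi(y)\|\le C\zeta\Big[\|\psi(y)\|\sum_{u\in\partial B(x,R)}\|\psi(u)\|+\|\psi(x)\|\sum_{u\in\partial B(y,R)}\|\psi(u)\|\Big].\tag{15}$$

Sum over an orthonormal eigenbasis, using $\sum_n\|\psi_n(u)\|\,\|\psi_n(y)\|\le2$. This bounds the finite-volume version of $\mathcal K_{J'}(x,y)$ by $CR\zeta$.

By strong convergence, the bound passes to infinite volume for continuous $g$ supported in $J'$. By approximation, it holds for Borel $g$ supported in $J$. On the exceptional event we use $\mathcal K_J\le1$. Hence

$$\mathbb E\,\mathcal K_J(x,y)\le C_Je^{-a|x-y|/150}.$$

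Both $1/E_0$ and $150/a$ are less than $e^{Cr_1^4}$, which is at most $\xi$ for a suitable $C_*$. Restoring the energy unit $\mu$ proves part 2.

Part 2 implies that, almost surely,

$$\sum_ye^{|x-y|/2\xi}\,\mathcal K_J(x,y)<\infty\quad\text{for every }x.$$

The RAGE theorem then excludes continuous spectrum in $J$ [23]. Choosing $g$ to be the indicator of an eigenvalue shows that the columns of its eigenprojection decay exponentially. Countably many intervals $J$ cover the window apart from the point $0$, which cannot carry continuous spectrum. This proves part 1.

On the torus, apply (15) to all pairs at distance at least $6\xi\ln L$. With probability at least $1-1/L$, every normalized eigenvector with energy in $J$ then has $\|\psi(x)\|\,\|\psi(y)\|\le C_JL^{-6}$ for all these pairs.

Choose $x$ with $\|\psi(x)\|^2\ge1/(2L^2)$. For large $L$, at least half the weight of $\psi$ lies within distance $6\xi\ln L$ of $x$. Therefore $\sum_j|c_j|^4\ge c/(\xi\ln L)^2$, which proves part 3. ∎

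For the energy window $J=[0.4,0.8]$ of Ref. [8], in the original units, Eq. (2) gives

$$\lim_{\mu\to\infty}p_q(J,\mu)=1.$$

Parts 1 and 3 give the same limit if the threshold is instead defined by the onset of continuous spectrum or of $D_2>0$. For example, Ref. [8] uses $p=0.96$ as a point inside the delocalized region. At that occupation, the whole window is localized for all sufficiently large $\mu$.

## IV. CONCLUSIONS

We have proved that any positive density of vacancies opens an insulating window around the band center of the honeycomb lattice with random SOC. The window grows in proportion to the coupling, so it eventually covers every fixed energy. The strong-coupling limit of the quantum percolation threshold is therefore $1$, rather than $0.84$.

If a metallic phase exists at some intermediate coupling and some $p<1$, as the simulations of Ref. [8] indicate, the phase boundary is not monotonic. SOC first delocalizes the states and then localizes them again. The choice of energy window also matters qualitatively: at every fixed $\mu>0$, Eq. (2) shows that $p_q\to1$ as the window approaches zero energy.

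Our constants are very large, so the theorem does not conflict with the data for $\mu\le2.5$ and does not locate the upturn of the boundary. We have not proved that the metallic phase exists, computed its critical exponent, or treated $\mu=0$.
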